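# Convergence of formal equivalences between singular planar webs

Claude

*Autonomous unpublished manuscript*

## §1. Introduction and statement of results

**1.1. Main theorem.** A germ of *singular $d$-web* at the origin of $\mathbb C^2$ is a holomorphic symmetric form $\sigma=\sum_j a_j(x)\,dx_1^j\,dx_2^{d-j}$ whose discriminant is not identically zero, taken up to a meromorphic factor. It amounts to an implicit first order differential equation of degree $d$. We make no assumption on its singularity.

A *formal equivalence* from $\sigma$ to $\sigma'$ is an invertible formal map $h$ such that $h^*\sigma'$ is proportional to $\sigma$. A *symmetry* is a holomorphic vector field, defined on some open set, whose flow preserves the web. We determine which webs are formally rigid.

**Theorem 1.2.** *Let $\sigma$ be a germ of singular $d$-web in $(\mathbb C^2,0)$, $d\ge3$. All formal equivalences from $\sigma$ to other germs of webs are convergent if and only if $\sigma$ has no symmetry of the form*
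$$X=e^{1/g}\,g^{\lambda}\,V, \tag{1.3}$$
*where $g\neq0$ is a holomorphic germ with $g(0)=0$, $\lambda\in\mathbb C$, and $V\ne0$ is a germ of holomorphic vector field at $0$.*

We call $\sigma$ *exceptional* when it has such a symmetry.

**1.4. Earlier work.** For groups of germs of diffeomorphisms of $(\mathbb C,0)$, Cerveau and Moussu [8] proved that formal conjugacies converge outside a short list of exceptions. For a single foliation, Martinet and Ramis [18] found infinite dimensional analytic moduli inside a formal class. Kossovskiy and Shafikov [15] later used irregular linear differential equations to produce divergent CR equivalences.

For webs, É. Cartan [6] determined the possible symmetry algebras at a regular point. Hénaut [14] studied the symmetries of singular webs through a meromorphic connection. Agafonov [2] classified the singular hexagonal $3$-webs that have a holomorphic Chern connection form and infinitesimal symmetries. To our knowledge, no criterion for formal rigidity was known for general singular webs.

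On the analytic side, Malgrange [17] proved convergence of formal solutions of an ordinary differential equation whose linearization is regular singular. Gérard and Sibuya [12] treated Pfaffian systems with normal crossings, under conditions on the linear part (see also [13]). Singular webs do not come in such a form, and an irregular singularity does not by itself cause divergence, as the second example below shows.

**1.5. Necessity.** This half of Theorem 1.2 holds in all dimensions, for the general geometric structures defined in §2.

**Proposition 1.6.** *If a structure $\sigma$ on $(\mathbb C^n,0)$ has a symmetry (1.3), there are structures $\sigma_c$, $c\in\mathbb C$, and formal equivalences $\hat\psi_c$ from $\sigma$ to $\sigma_c$, with $\hat\psi_0=\mathrm{id}$, such that $\hat\psi_{c'}\circ\hat\psi_c^{-1}$ diverges whenever $c\ne c'$.*

A web is *parallelizable* if near a generic point it is equivalent to $d$ pencils of parallel lines.

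**Corollary 1.7.** *The formal class of a non-exceptional web is a single analytic class. The formal class of an exceptional, non-parallelizable web contains a continuum of analytic classes.*

*Examples.* In coordinates $(x,y)$, the $4$-webs
$$\sigma_c=dx\prod_{a\in\{0,1,x\}}\big(x^2dy+(y+a-cx)\,dx\big) \tag{1.8}$$
have the symmetry $e^{1/x}\partial_y$. The map $(x,y)\mapsto\big(x,\,y+c\sum_{j\ge0}(-1)^jj!\,x^{j+1}\big)$ is a formal equivalence from $\sigma_0$ to $\sigma_c$.

Now pull $\sigma_0$ back by $(x,y)\mapsto(x,y^2)$. The symmetries of the new web are the constant multiples of $e^{1/x}y^{-1}\partial_y$. They are just as irregular, but the pole along $y=0$ makes this web formally rigid.

**1.9. Structures of finite type.** We deduce Theorem 1.2 from two more general results, whose terms are explained in §2.

**Theorem 1.10.** *Let $\sigma$ be a structure of finite type on $(\mathbb C^n,0)$. If its symmetry connection is regular along one test map, then every formal equivalence from $\sigma$ to another structure converges.*

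This covers, for instance, every degenerate metric, meromorphic affine connection or projective structure without local symmetries.

**Theorem 1.11.** *Let $\sigma$ be a structure of finite type on $(\mathbb C^2,0)$ with one exponential. If some formal equivalence from $\sigma$ to another structure diverges, then $\sigma$ has a symmetry (1.3).*

Every $d$-web with $d\ge3$ satisfies this hypothesis (Lemma 3.2). So Theorem 1.2 follows from Proposition 1.6 and Theorem 1.11.

**1.12. Plan of the proof.** A sufficiently high jet of $h$ solves a singular Pfaffian system, whose linearization embeds in the symmetry connection (§5). We restrict this system to a family of arcs through the origin. If the connection is regular along the family, the jet converges there, and Gabrielov's theorem gives the convergence of $h$. This way of concluding is familiar for formal CR maps [4, 19].

Otherwise the jet is summable along the arcs, and the leading part of its Stokes phenomenon is a symmetry (§6). The main step is to show that the symmetries obtained on the various components of a resolution form a single holomorphic field on the Milnor fibre of $g$ (§7). This forces the form (1.3). Proposition 1.6 is proved in §8.

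*Remark.* For exceptional parallelizable webs we prove that divergent equivalences exist, but we do not count the analytic classes.

## §2. Preliminaries and notation

**2.1. Structures.** Let $K$ and $\hat K$ be the fraction fields of $\mathbb C\{x\}$ and $\mathbb C[[x]]$, where $x\in\mathbb C^n$. Fix a finite dimensional algebraic representation $\varrho$ of the group of invertible $\ell$-jets. A *structure* is a nonzero holomorphic germ $\sigma$ with values in the space of $\varrho$, up to a factor in $K^*$. We choose its components without common factor. Webs and distributions are structures. So are meromorphic tensors and connections, after a trivial summand is added to $\varrho$.

For an invertible map $h$, holomorphic or formal, put $h^*\sigma'=\varrho(j^\ell_xh)^{-1}\sigma'(h(x))$. Then $h$ is an equivalence from $\sigma$ to $\sigma'$ when
$$\Phi[h]:=h^*\sigma'\wedge\sigma=0,$$
that is, when $h^*\sigma'=u\sigma$ for a nonzero scalar $u$. Symmetries are the solutions of $L_X\sigma\wedge\sigma=0$. By the chain rule, the linearization of $\Phi$ at an equivalence $h$ is
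$$\Phi'[h]\,(Dh\cdot\xi)=u\;L_\xi\sigma\wedge\sigma. \tag{2.2}$$

**2.3. The symmetry connection.** Let $M$ be the $K[\partial_1,\dots,\partial_n]$-module defined by the linear system $L_X\sigma\wedge\sigma=0$. We say that $\sigma$ is of *finite type* if $\dim_KM<\infty$. The dual $\mathfrak k$ of $M$ is then a meromorphic flat connection, the *symmetry connection*. Outside a hypersurface $\Delta$, its horizontal sections are the symmetries.

Concretely, there is a finite list $\Xi$ of derivatives of the components of a vector field $\xi$ such that, for every $\xi$,
$$d\,\Xi=A\,\Xi+\mathcal D\,(L_\xi\sigma\wedge\sigma). \tag{2.4}$$
Here the matrix of $1$-forms $A$ and the differential operator $\mathcal D$ have coefficients in $K$. Every derivative of $\xi$ is a $K$-linear combination of $\Xi$ and of derivatives of $L_\xi\sigma\wedge\sigma$.

**2.5. Test maps and regularity.** A *test map* is a holomorphic map $\gamma(s,t)$ into $\mathbb C^n$ with $\gamma(s,0)=0$ and Jacobian determinant $\not\equiv0$. Here $s$ ranges over a domain $S\subset\mathbb C^{n-1}$ and $t$ over a small disc. Substitution of $\gamma$ maps $\mathbb C[[x]]$ injectively into $\mathcal O(S)[[t]]$. It therefore embeds $\hat K$ in $\mathbb K:=\mathcal M(S)((t))$, where $\mathcal M(S)$ is the field of meromorphic functions on $S$.

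A meromorphic connection is *regular along $\gamma$* if the horizontal sections of its pull-back grow at most polynomially in $1/|t|$ on sectors, for generic $s$. Equivalently, in a suitable meromorphic frame its pole along $t=0$ is generically logarithmic. It is *regular* if its horizontal sections have moderate growth along its polar set, and it is then regular along every test map. Regularity passes to subconnections, quotients and extensions, also over $\mathbb K$. For these facts see [9, Ch. II].

We say that $\sigma$ has *one exponential* if there are $R\in K$ and a subconnection $\mathfrak t\subset\mathfrak k$ such that $\mathfrak k/\mathfrak t$ and $e^{-R}\mathfrak t$ are regular. Here $e^{-R}\mathfrak t$ is the connection whose horizontal sections are those of $\mathfrak t$ multiplied by $e^{-R}$.

## §3. The symmetries of a web

**3.1. Two classical facts.** First, every germ of closed meromorphic $1$-form can be written $dR+\sum\lambda_i\,df_i/f_i$, with $R\in K$, $f_i$ holomorphic and $\lambda_i\in\mathbb C$ [7]. Hence a structure with $\operatorname{rank}\mathfrak k\le1$ has one exponential.

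Second, near a generic point the symmetry algebra of a $3$-web has dimension $0$, $1$ or $3$. Dimension $3$ occurs exactly for parallelizable webs, and the algebra then consists of the translations and homotheties [6].

**Lemma 3.2.** *For $d\ge3$, every $d$-web is of finite type and has one exponential. If it is not parallelizable, then $\operatorname{rank}\mathfrak k\le1$.*

*Proof.* Over a finite extension of $K$, define three of the foliations by forms with $\omega_1+\omega_2+\omega_3=0$. There are a $1$-form $\eta$ and a function $\kappa$ with $d\omega_i=\eta\wedge\omega_i$ and $d\eta=\kappa\,\omega_1\wedge\omega_2$.

A symmetry satisfies $L_X\omega_i=c\,\omega_i$, with the same function $c$ for the three forms. Putting $u_i=\omega_i(X)$ and $m=c-\eta(X)$, we find
$$du_i=u_i\eta+m\,\omega_i,\qquad dm=\kappa\,(u_1\omega_2-u_2\omega_1). \tag{3.3}$$
So the web is of finite type.

Suppose that $\operatorname{rank}\mathfrak k\ge2$. Then the three chosen foliations are pencils of parallel lines in suitable local coordinates. Every two dimensional algebra of translations and homotheties has an open orbit, so the slopes of the other foliations are constant too. Thus the web is parallelizable and $\kappa=0$.

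The translations form the derived algebra. They define a subconnection $\mathfrak t$ over $K$, because the Lie bracket induces a $K$-bilinear horizontal map on $\mathfrak k$. The trace of the adjoint action identifies $\mathfrak k/\mathfrak t$ with the trivial connection.

For a translation we have $m=0$, so $u_i$ is a constant multiple of $e^{\int\eta}$. The determinant of two independent translations is thus $e^{2\int\eta}$ times a function algebraic over $K$. By 3.1, applied to the rank one connection $\Lambda^2\mathfrak t$, this determinant also equals $e^{2R}\prod f_i^{\lambda_i}$ times an element of $K$, for some $R\in K$. Hence $e^{-R}X$ is a product of complex powers and an algebraic vector field, for every translation $X$. So $e^{-R}\mathfrak t$ is regular. ∎

## §4. Formal series and their sums

**4.1. Three tools.** The first returns from a test map to the original variables.

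**Theorem 4.2** (Gabrielov [11]; Eakin–Harris [10]). *Let $\gamma:(\mathbb C^n,0)\to(\mathbb C^n,0)$ be holomorphic, of generic rank $n$. If $f\in\mathbb C[[x]]$ and $f\circ\gamma$ converges, then $f$ converges.*

The second combines the Ramis–Sibuya theorem with Watson's lemma [3, 23].

**Theorem 4.3.** *Let finitely many sectors of opening $>\pi/k$ cover a punctured neighbourhood of $0\in\mathbb C$. Let $f_j$ be holomorphic on the $j$-th sector, with zero asymptotic expansion. If the differences on consecutive overlaps are $O(e^{-c|t|^{-k}})$ for some $c>0$, then all the $f_j$ vanish.*

The third follows from the integrability of $\log|f|$ on the boundary, for a bounded holomorphic function $f\not\equiv0$ in a half-plane.

**Lemma 4.4.** *Let $f$ be holomorphic and of polynomial growth for $|\zeta|$ large, in a closed sector of opening $\pi$. If $f=O(e^{-c|\zeta|})$ on one edge, with $c>0$, then $f\equiv0$.*

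**4.5. Sums.** Fix $k\ge1$. A *sum* of $\hat f\in\mathcal O(S)[[t]]$ is a holomorphic function $f(s,t)$, defined for small $t$ in the $k$ sectors $|\arg t^k|<5\pi/4$, with two properties holding locally uniformly in $s$:

- $f$ is asymptotic to $\hat f$;
- its two determinations on each overlap differ by $O(e^{-c|t|^{-k}})$.

By Theorem 4.3, a sum is unique. Consequently sums satisfy every analytic differential equation satisfied by $\hat f$. They also commute with integration in $s$ and with changes of coordinates that preserve $t^k$.

The *walls* are the $k$ rays on which $t^k<0$. We write $f_+$ and $f_-$ for the two determinations near a wall, and we put $\zeta=t^{-k}$ and $r=|\zeta|$. The exponent $M$ may change from line to line.

**4.6. A summation lemma.** The next statement is a simple case of known summability results [5, 23]. We prove it because we need parameters and a lower bound.

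**Lemma 4.7.** *Let $P$ be a constant diagonal projector and let $G$ be holomorphic near $(s_0,0,0)$. Let $\hat w\in t\,\mathcal O(S)[[t]]^N$ be a formal solution of*
$$t\,\partial_tw=-k\,t^{-k}Pw+G(s,t,w). \tag{4.8}$$
*Then $\hat w$ has a sum for $s$ near $s_0$. On each overlap, $\delta=w_+-w_-$ is $O(r^Me^{\operatorname{Re}\zeta})$, uniformly in $s$. For each $s$, either $\delta(s,\cdot)\equiv0$ or $|\delta|\gtrsim r^{-M}e^{-r}$ on the wall. If $P=0$, then $\hat w$ converges.*

*Proof.* In the variable $\zeta$ the equation reads $w'=Pw+\zeta^{-1}H$, with $H=-G/k$. Let $L$ be a Lipschitz constant of $H$ in $w$. Fix one of the $k$ determinations of $t$.

For $|\theta|\le7\pi/8$ put $x_\theta=\operatorname{Re}(e^{-i\theta}\zeta)$, and work in the half-plane $x_\theta>\rho$. Let $w_p$ be a truncation of $\hat w$ that solves the equation up to an error $\epsilon=O(r^{-p-1})$. With $w=w_p+v$ and $\omega=e^{i\theta/2}$, consider
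$$v(\zeta)=-\int_0^\infty e^{-P\tau\omega}\Big[\frac{H(w_p+v)-H(w_p)}{\zeta}-\epsilon\Big](\zeta+\tau\omega)\;\omega\,d\tau,$$
where the bracket is evaluated at $\zeta+\tau\omega$. We have $|e^{-P\tau\omega}|\le1$, and $x_\theta$ increases at the rate $\cos(\theta/2)$ along the path. For the norm $\sup x_\theta^p|v|$, the right side therefore has Lipschitz constant at most $L/(p\cos(\theta/2))$. For $p$ and $\rho$ large it has a fixed point, holomorphic in $(s,\zeta)$.

The difference $\delta$ of two solutions satisfies
$$\delta'=\big(P+O(1/r)\big)\,\delta. \tag{4.9}$$
On a half-line of direction $\omega$, Gronwall's inequality gives $\delta=0$ or $|\delta|\gtrsim r^{-L}$. So the solutions found for different $p$ and for nearby $\theta$ agree. They define a solution asymptotic to $\hat w$ on $|\arg\zeta|<11\pi/8$.

Now let $\delta=w_+-w_-$ on a ray in an overlap, where $b:=-\cos\arg\zeta\ge1/\sqrt2$. Write $\delta_1=(1-P)\delta$ and $\delta_2=P\delta$. By (4.9),
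$$\frac{d|\delta_1|}{dr}=O(|\delta|/r),\qquad \frac{d|\delta_2|}{dr}=-b\,|\delta_2|+O(|\delta|/r).$$
Suppose that $\delta\neq0$ and $|\delta_1|\ge|\delta_2|$ at some large $r$. This inequality then persists, and it gives $|\delta_1|\gtrsim r^{-M}$. That is impossible, since $\delta$ has zero asymptotic expansion. Hence $|\delta_1|\le|\delta_2|$, and the second equation gives both bounds.

If $P=0$ we get $\delta=0$. The solution is then single valued and bounded near $t=0$, so $\hat w$ converges. ∎

## §5. The jets of a formal equivalence

**5.1. A Pfaffian system.** Let $\sigma$ be of finite type and let $h$ be a formal equivalence from $\sigma$ to $\sigma'$. For $j\ge1$, let $\hat Y\in\mathbb C[[x]]^N$ list the derivatives of $h$ of order $\le j$, minus their values at $0$. Let $I\subset\mathbb C\{x,Y\}$ be the ideal of the series that vanish on $\hat Y$, and put
$$E=\{Z\in\hat K^N:\ \varphi_Y(x,\hat Y)\,Z=0\ \text{ for all }\varphi\in I\}.$$

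**Lemma 5.2.** *For $j$ large enough:*

1. *$\partial_i\hat Y=F_i(x,\hat Y)$, where the $F_i$ are quotients of convergent series whose denominators are not in $I$.*
2. *$E$ is stable under the operators $\partial_i-\partial_YF_i(x,\hat Y)$, and it is isomorphic to a subconnection of $\hat K\otimes\mathfrak k$.*

*Proof.* Let $L_0\subset\hat K$ be the field generated by the series $\varphi(x,h(x))$ with $\varphi$ convergent. Let $L_j$ be generated over $L_0$ by the derivatives of $h$ of order $\le j$, and let $L_\infty=\bigcup L_j$.

The equations $\partial^\beta\Phi[h]=0$ are rational relations among the derivatives of $h$ of positive order, with coefficients in $L_0$. So the Kähler differentials $d(\partial^\alpha h)$ of $L_\infty$ over $L_0$ satisfy all the derivatives of the linearized equation, with $dh=0$. By (2.2), they span a space of dimension at most $\dim_KM$.

Thus $L_\infty$ has finite transcendence degree over $L_0$, and $L_j$ is algebraic over $L_{j-1}$ for all large $j$. Differentiating minimal polynomials gives $L_{j+1}=L_j$. This proves (1). We take $j\ge\ell$. For the derivatives of order $<j$, we take for $F_i$ the obvious coordinate function plus a constant.

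The derivations $D_i=\partial_{x_i}+F_i\cdot\partial_Y$ act on the localization of $\mathbb C\{x,Y\}$ at $I$. They preserve its maximal ideal and commute modulo that ideal. The dual $E^*$ is the quotient of $\bigoplus_a\hat K\,dY_a$ by the differentials $d_Y\varphi(x,\hat Y)$, $\varphi\in I$.

Define $\partial_i(dY_a)=d_YF_{i,a}$. Along $\hat Y$ one then has $\partial_i(d_Y\varphi)=d_Y(D_i\varphi)$, for every $\varphi$ in the localization. So $E^*$ is a $\hat K[\partial]$-module, and $E$ is stable.

This module is generated by the components of $dh$. They satisfy the linearization of $\Phi$, because the components of $\Phi$ belong to $I$. By (2.2), $E^*$ is a quotient of $\hat K\otimes M$. Dualizing gives (2). ∎

**5.3. Restriction to a test map.** Fix such a $j$, and keep the notation $\hat Y$ for $\hat Y\circ\gamma$.

**Lemma 5.4.** *Let $\gamma$ be a test map. Assume one of the following:*

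- *(a) $\mathfrak k$ is regular along $\gamma$;*
- *(b) $\sigma$ has one exponential $R$, and $R\circ\gamma=t^{-k}$.*

*Near each point of $S$ outside a proper analytic subset, there is a substitution $Y=Y_0(s,t)+T(s,t)w$ that turns $\hat Y$ into a formal solution of an equation (4.8). Here $Y_0$ and $T$ are holomorphic, and $\det T$ is a power of $t$ times a unit. In case (a), $P=0$.*

*Proof.* Pulling back Lemma 5.2 (1) gives an equation $\partial_t\hat Y=F(s,t,\hat Y)$. We first modify it in the directions transverse to $E$.

Choose a vector $q$ of elements of $I$ whose $Y$-differentials form a basis of the annihilator of $E$, and pull it back by $\gamma$. Split $Y=(Y',Y'')$ so that $q_{Y''}$ is invertible along $\hat Y$. Put
$$\tilde F'=F',\qquad \tilde F''=-q_{Y''}^{-1}\,(q_t+q_{Y'}F').$$
Then $\partial_t\hat Y=\tilde F(s,t,\hat Y)$, and $q_t+q_Y\tilde F$ vanishes identically.

Give $\mathbb K^N$ the connection $\partial_t-\tilde F_Y(s,t,\hat Y)$. The map $Z\mapsto q_YZ$ is a morphism onto a trivial connection, with kernel $\mathbb K\otimes E$. On this kernel the new connection equals the old one, since an element of $\mathbb K\otimes E$ is determined by its $Y'$-component.

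In case (a), the connection $\mathbb K^N$ is therefore regular. In case (b), it has the subconnection $E_1=\mathbb K\otimes(E\cap(\hat K\otimes\mathfrak t))$, with $e^{-R}E_1$ and $\mathbb K^N/E_1$ regular. Choose an adapted basis, and multiply the vectors outside $E_1$ by a high power of $t$. We obtain $T_0\in GL_N(\mathbb K)$ such that
$$T_0^{-1}\,t\tilde F_Y\,T_0-T_0^{-1}\,t\partial_tT_0=-k\,t^{-k}P+O(1), \tag{5.5}$$
with $P=0$ in case (a).

Truncating $T_0$ at a high order preserves (5.5). We may thus take $T_0$ to be a Laurent polynomial in $t$. Remove from $S$ the poles of its coefficients. Remove also the zeros of the leading coefficients of $\det T_0$ and of the denominators of $\tilde F$ along $\hat Y$.

Let $Y_0$ be the truncation of $\hat Y$ at order $2m$, and put $T=t^mT_0$. For $m$ large, $\hat w=T^{-1}(\hat Y-Y_0)$ vanishes at $t=0$. Also, each denominator evaluated at $Y_0+Tw$ is a fixed power of $t$ times a unit.

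Expand the equation for $t\partial_tw$ in powers of $w$. The constant term and the nonlinear terms are $O(t^{m-C})$, with $C$ independent of $m$. The linear term has the form (5.5). For $m$ large, this is (4.8). ∎

*Proof of Theorem 1.10.* By Lemmas 5.4 and 4.7, $h\circ\gamma$ converges near some point $(s_0,0)$. Apply Theorem 4.2. ∎

## §6. The Stokes phenomenon is a symmetry

**6.1. Reduction to a pure pole.** We begin the proof of Theorem 1.11. Let $h$ be a divergent formal equivalence, and write $R=a/b$ with $a$ and $b$ coprime.

If $b$ is a unit, then $\mathfrak k$ is regular. If $a(0)=b(0)=0$, blow up points until $R$ becomes a holomorphic map to $\mathbb P^1$. The exceptional divisor is connected and $R$ takes the values $0$ and $\infty$ on it, so $R$ is nonconstant on some component. A chart at a generic point of that component is a test map along which $\mathfrak k$ is regular.

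Both cases contradict Theorem 1.10. Hence $R=1/g$, with $g$ holomorphic and $g(0)=0$.

Let $\gamma$ be any test map with $g\circ\gamma=t^k$, so that $\zeta=1/g$. By Lemmas 5.4 and 4.7, $\hat Y$ has a sum near every $s$ outside a discrete set. Enlarge this set so that $\gamma$ is a local biholomorphism for small $t\neq0$, and so that the finitely many nonzero series that we invert below are powers of $t$ times units.

By 4.5, the two determinations $Y_\pm$ near a wall are the jets of holomorphic equivalences $h_\pm$. Put
$$\xi=(Dh_-)^{-1}(h_+-h_-). \tag{6.2}$$

**Lemma 6.3.** *On each wall there is a unique horizontal section $X$ of $\mathfrak t$ such that*
$$\xi=X+O(r^Me^{-2r}),$$
*locally uniformly in $s$. It is nonzero on at least one of the $k$ walls.*

*Proof.* By Lemma 4.7 and Cauchy's inequalities, $h_+-h_-$ and each of its derivatives are $O(r^Me^{-r})$ on the wall. Apply Taylor's formula to $\Phi[h_+]-\Phi[h_-]=0$ and use (2.2). This shows that $L_\xi\sigma\wedge\sigma$ and each of its derivatives are $O(r^Me^{-2r})$. So (2.4) gives
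$$d\,\Xi=A\,\Xi+O(r^Me^{-2r}).$$

Use a frame adapted to $\mathfrak t\subset\mathfrak k$. A fundamental matrix of a regular connection and its inverse are $O(r^M)$. The component of $\Xi$ in $\mathfrak k/\mathfrak t$ is exponentially small, so variation of constants from $r=\infty$ shows that it is $O(r^Me^{-2r})$.

The other component, multiplied by $e^{-\zeta}$, then solves a regular system up to $O(r^Me^{-r})$. Multiply it by the inverse of a fundamental matrix. The result has differential $O(r^Me^{-r})$ in $(s,r)$, so it tends to a constant at that rate. This constant defines $X$. Uniqueness follows from Lemma 4.4, applied to $e^{-\zeta}X$.

Suppose that $X=0$ on a wall. By 2.3, each derivative of $\xi$ is then $O(r^Me^{-2r})$, and so is $w_+-w_-$. The lower bound in Lemma 4.7 gives $w_+=w_-$. If this happened on all the walls, $h\circ\gamma$ would converge, and so would $h$ by Theorem 4.2. ∎

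## §7. Gluing along the Milnor fibre

**7.1. The resolution.** Enlarge $\Delta$ so that it contains $\{g=0\}$ and the poles of all the meromorphic frames used for $\mathfrak t$ and $\mathfrak k$. Blow up the origin, and then further points, until the preimage of $\Delta$ has normal crossings. Let $\mathcal E$ be the exceptional divisor.

At a point of $\mathcal E$ where the preimage of $\{g=0\}$ is smooth, there is a chart $(s,t)$ with $g=t^k$. It is a test map, so §6 applies outside a discrete set. By uniqueness, the sums $Y$ and the fields $X$ obtained in overlapping charts agree.

Remove from each component of $\mathcal E$ small discs around the singular points of the preimage of $\Delta$. Choose their boundaries outside the discrete sets, and then remove discs around the finitely many remaining excluded points. There are three kinds of centres:

- (i) smooth points of the preimage of $\{g=0\}$;
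- (ii) intersections of two components of $\mathcal E$;
- (iii) intersections of $\mathcal E$ with the strict transform of $\{g=0\}$.

For small $c<0$, let $\Omega_c$ be the part of the fibre $\{g=c\}$ near $\mathcal E$ that lies outside the neighbourhoods of type (iii). We know $Y_\pm$ and $X$ on $\Omega_c$, except on some discs of type (i) and some annuli of type (ii).

**Lemma 7.2.** *The functions $Y_\pm$, and hence $\xi$, extend holomorphically to $\Omega_c$.*

*Proof.* At a point of type (i), expand the sum in a Laurent series in $s$ on the boundary circle. A coefficient of negative index is a sum of the zero series, because $\hat Y\in\mathcal O(S)[[t]]^N$. So it vanishes, and the sum extends to the disc.

At a point of type (ii), choose coordinates with $g=y_1^ay_2^b$. Put $m=\gcd(a,b)$ and $z=y_1^{a/m}y_2^{b/m}$, so that $g=z^m$. Choose a Laurent monomial $v$ such that $(z,v)$ are coordinates on the torus $y_1y_2\neq0$. Grouping monomials gives
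$$\hat Y=\sum_{\nu\in\mathbb Z}\hat Y_\nu(z)\,v^\nu,\qquad \hat Y_\nu\in\mathbb C((z))^N.$$

For fixed $z$, the annulus to be filled has the coordinate $v$. It has one boundary circle near each of the two components of $\mathcal E$. On either circle, the $\nu$-th Laurent coefficient of the sum is a sum of $\hat Y_\nu(z)$, up to multiplying both by a power of $z$. By Theorem 4.3, the two circles give the same coefficients. The common Laurent series converges on both circles, and hence on the annulus.

By the maximum principle, the first order part of $Y_-$ stays close to its value at the origin. So the matrix $Dh_-$ in (6.2) is invertible throughout $\Omega_c$. ∎

**Lemma 7.3.** *The field $X$ extends holomorphically to a neighbourhood of $\Omega_c$.*

*Proof.* Regard $X$ as a pair of functions, using the original coordinates of $\mathbb C^2$. On each boundary circle, $X$ is single valued. Its Laurent coefficients $X_\nu$ continue analytically to every value of $\arg\zeta$. Since $e^{-R}\mathfrak t$ is regular, the functions $e^{-\zeta}X_\nu$ have polynomial growth on sectors. On the wall, Lemma 6.3 gives $X_\nu=\xi_\nu+O(r^Me^{-2r})$.

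In case (i), we have $\xi_\nu=0$ for $\nu<0$, by Lemma 7.2. So $e^{-\zeta}X_\nu$ is exponentially small on the wall, and it vanishes by Lemma 4.4.

In case (ii), the coefficient $\xi_\nu$ is the same on the two circles. The same argument, applied to the difference of the two coefficients $X_\nu$, shows that they are equal.

In both cases the Laurent series gives the extension. ∎

**7.4. End of the proof of Theorem 1.11.** Take a small ball $B$ and put $U=B\cap\{0<|g|<\varepsilon\}$, with $\varepsilon$ much smaller than the radius of $B$. Then $g$ makes the pair $(U,U\cap\Delta)$ a locally trivial fibration over the punctured disc. Its fibre over $c$ is obtained from $\Omega_c$ by attaching collars that do not meet $\Delta$ [1, 20].

Let $\tilde U$ be the pull-back of $U$ to the universal cover of the punctured disc. It may be disconnected. By Lemma 7.3, $X$ continues to a single valued horizontal section of $\mathfrak t$ on $\tilde U\setminus\Delta$.

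This section has moderate growth along $\Delta\cap\tilde U$, so it is meromorphic there. Each component of $\Delta\cap\tilde U$ meets $\Omega_c$, near which $X$ is holomorphic. Hence $X$ is holomorphic on $\tilde U$. By Lemma 6.3, it is not identically zero.

So the horizontal sections of $\mathfrak t$ that are holomorphic on $\tilde U$ form a nonzero finite dimensional space. The generating deck transformation acts on this space. Let $X_0$ be an eigenvector, with eigenvalue $e^{2\pi i\lambda}$. Then
$$V=e^{-1/g}\,g^{-\lambda}X_0$$
descends to a nonzero holomorphic vector field on $U$.

Since $e^{-R}\mathfrak t$ is regular, $g^pV$ is bounded near the generic points of $\{g=0\}$, for $p$ large. By the theorems of Riemann and Hartogs, it extends holomorphically to a neighbourhood of $0$. Thus $X_0=e^{1/g}g^{\lambda-p}\,(g^pV)$ has the form (1.3). ∎

*Remark.* The functions $Y_\pm$ live on sectors in the variable $g$, as in the theory of summability with respect to an analytic germ [21]. Here they are built directly from their values at generic points of $\mathcal E$.

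## §8. Construction of divergent equivalences

**8.1. Regluing.** We cut a neighbourhood of the origin along $\{g<0\}$ and glue it back by the flow of $X$. The use of the Newlander–Nirenberg theorem to realize such a gluing goes back to Malgrange [16].

*Proof of Proposition 1.6.* Put $\Sigma=\{3\pi/4<\arg g<5\pi/4\}$, and fix a branch of $g^\lambda$ there. We call a function on $\Sigma$ *flat* if it is $O(|g|^p)$ for every $p$, together with all its derivatives. The field $X$ is flat.

Let $\chi$ be a smooth function of $\arg g$, equal to $0$ for $\arg g\le7\pi/8$ and to $1$ for $\arg g\ge9\pi/8$. On $\Sigma$ define
$$\phi(x)=\exp\big(c\,\chi(x)X\big)(x),$$
the point reached from $x$ at time $c\chi(x)$. Then $\phi-\mathrm{id}$ is flat. Near $0$, the map $\phi$ is an injective local diffeomorphism, and it is holomorphic near both edges of $\Sigma$.

*The new coordinates.* Let $J_0$ be the standard complex structure. Put $J=\phi^*J_0$ on $\Sigma$ and $J=J_0$ elsewhere. This almost complex structure is smooth, agrees with $J_0$ to infinite order along $\{g=0\}$, and is integrable.

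By [22], there is a smooth local diffeomorphism $\psi_c$ with $\psi_c(0)=0$ and $\psi_c^*J_0=J$. We take $\psi_0=\mathrm{id}$. Since $\bar\partial\psi_c$ vanishes to infinite order at $0$, the Taylor series $\hat\psi_c$ is an invertible formal holomorphic map.

*The new structure.* We have $L_X\sigma=a\sigma$ with $a=e^{1/g}g^{\lambda-p}a_0$ for some $p$. The germ $a_0$ is holomorphic, because $a_0\sigma$ is holomorphic and the components of $\sigma$ have no common factor. Hence $\exp(cX)^*\sigma=\mu\sigma$, where $\log\mu$ is holomorphic and flat on $\Sigma$.

The map $\phi\circ\psi_c^{-1}$ is holomorphic on $\psi_c(\Sigma)$, and $\psi_c^{-1}$ is holomorphic wherever $J=J_0$. Put
$$\tilde\sigma=(\mu^{-\chi}\circ\psi_c^{-1})\;(\phi\circ\psi_c^{-1})^*\sigma\ \text{ on }\psi_c(\Sigma),\qquad \tilde\sigma=(\psi_c^{-1})^*\sigma\ \text{ elsewhere}.$$
The two formulas agree near the edges. By flatness, $\tilde\sigma$ is smooth across $\psi_c(\{g=0\})$, and its Taylor series at $0$ is $(\hat\psi_c^{-1})^*\sigma$.

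Moreover $\bar\partial\tilde\sigma=\alpha\tilde\sigma$. Here $\alpha=-\bar\partial\big((\chi\log\mu)\circ\psi_c^{-1}\big)$ on $\psi_c(\Sigma)$, and $\alpha=0$ elsewhere. This form is smooth and $\bar\partial$-closed, and it vanishes to infinite order at $0$.

Solve $\bar\partial f=\alpha$ near $0$. Then $\sigma_c=e^{-f}\tilde\sigma$ is holomorphic, and $\hat\psi_c$ is a formal equivalence from $\sigma$ to $\sigma_c$. If $\sigma$ is a $d$-web, then so is $\sigma_c$.

*Divergence.* Define $\Psi_c=\psi_c$ for $|\arg g|<7\pi/8$, and continue it through $\Sigma$ by $\psi_c\circ\phi^{-1}$. This map is holomorphic for $-7\pi/8<\arg g<6\pi/5$. On the overlap $9\pi/8<\arg g<6\pi/5$, its two determinations are
$$\psi_c\qquad\text{and}\qquad\psi_c\circ\exp(-cX). \tag{8.2}$$

Suppose that $\theta=\hat\psi_{c'}\circ\hat\psi_c^{-1}$ converges. Restrict $\theta\circ\Psi_c-\Psi_{c'}$ to a generic line through $0$, parametrized so that $g=t^k$. The restriction has zero asymptotic expansion and exponentially small jumps. By Theorem 4.3, it vanishes.

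This holds for an open set of lines. Comparing the determinations (8.2) then gives $\exp(-cX)=\exp(-c'X)$ on an open part of the overlap adherent to $0$. Since $X$ is nonzero and flat, $c=c'$. ∎

This completes the proof of Theorem 1.2.

**8.3. Analytic classes.**

*Proof of Corollary 1.7.* The first assertion follows from Theorem 1.2.

Let $\sigma$ be exceptional and not parallelizable. By Lemma 3.2, $\mathfrak k$ has rank one and is spanned by the field (1.3). A nonzero formal symmetry would give, on a generic line, a nonzero formal Laurent series solving $t f'=(-k\,t^{-k}+O(1))f$. No such series exists.

The group $\mathcal A$ of formal automorphisms of $\sigma$ is defined by polynomial equations in the Taylor coefficients. It is thus pro-algebraic, and we have just seen that its Lie algebra is zero. Its subgroup of elements tangent to the identity is pro-unipotent, hence connected, hence trivial. So $\mathcal A$ is a zero dimensional algebraic subgroup of $GL_2(\mathbb C)$, and it is finite.

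Fix $c_0$. A holomorphic equivalence $\theta_c$ from $\sigma_c$ to $\sigma_{c_0}$ gives an element $\hat\psi_{c_0}^{-1}\circ\theta_c\circ\hat\psi_c$ of $\mathcal A$. If $c$ and $c'$ give the same element, then $\hat\psi_{c'}\circ\hat\psi_c^{-1}=\theta_{c'}^{-1}\circ\theta_c$ converges, so $c=c'$. Each analytic class therefore contains only finitely many of the webs $\sigma_c$. ∎
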